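# Optimal relevant domains and Gotzmann theorems for finite multiprojective schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Tuyl and Maican proved that the Hilbert function of a finite subscheme of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$ is determined by its values on a box. For a scheme of length $s$, this box can contain $s^q$ degrees. We find the smallest domain, of any shape, that is relevant for all nondegenerate schemes with given bounds on the length and on the regularity of the projections. We also show that the values in total degree at most $s-1$ determine the Hilbert function. The latter statement holds for every multigraded ideal, saturated or not, whose Hilbert function is nondecreasing and bounded by $s$. We prove that every such ideal is $s$-regular, and we prove a persistence theorem in total degree $s+1$. The bounds are sharp and hold over any field.

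## 1. Introduction

Let $K$ be a field and let $\mathbb V=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$, with all $n_i\ge1$. Its coordinate ring $S=K[x_{ij}]$ is graded by $\deg x_{ij}=e_i\in\mathbb N^q$. All ideals of $S$ below are proper and multigraded. By the Hilbert function of an ideal $I$ we mean $H(a)=\dim_K(S/I)_a$.

We order $\mathbb N^q$ componentwise and write
$$|a|=\sum_i a_i,\qquad e_J=\sum_{i\in J}e_i,\qquad \mathbf 1=(1,\dots,1),\qquad a^-=\big(\max(a_i-1,0)\big)_i .$$
The difference function of $H$ is $\Delta H(a)=\sum_{J\subseteq\{1,\dots,q\}}(-1)^{|J|}H(a-e_J)$.

A *domain* is a finite union of boxes $[0,b]\subset\mathbb N^q$. Following [Ma], a domain $Q$ is *relevant* if $\Delta H$ vanishes outside $Q$. In that case $H|_Q$ determines $H$.

For a finite subscheme $X\subset\mathbb V$, let $H_X$ be the Hilbert function of its saturated ideal $I(X)$. It is nondecreasing and bounded by the length of $X$. Let $Z_i\subset\mathbb P^{n_i}$ be the scheme-theoretic projection of $X$, and let $r_i$ be the first degree in which $H_{Z_i}$ reaches the length of $Z_i$. Put $\operatorname{rem}(X)=(r_1,\dots,r_q)$.

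We call $X$ *nondegenerate* if each $Z_i$ spans $\mathbb P^{n_i}$. One can always reduce to this case by replacing each factor with the span of $Z_i$ and discarding the factors that become points.

### Previous results

**Relevant domains.** Giuffrida, Maggioni and Ragusa [GMR] treated $\mathbb P^1\times\mathbb P^1$. Van Tuyl [VT] proved that $\prod_i[0,\operatorname{length}(Z_i)-1]$ is relevant when $X$ is reduced. The best general result is due to Maican [Ma, Theorem 4.4]: for every finite $X$, the box $[0,\operatorname{rem}(X)]$ is the smallest *rectangular* relevant domain. He obtains smaller domains for arithmetically Cohen–Macaulay schemes and for certain monomial subschemes of $(\mathbb P^1)^q$. He leaves the general problem of non-rectangular domains open.

**Syzygies.** If $X$ consists of $s$ reduced points, then $I(X)$ is $s$-regular, by the theorem of Derksen and Sidman on subspace arrangements [DS]. There are further results for fat points [HV, SV] and for schemes of maximal rank [BG]. The Derksen–Sidman bound does not extend to arbitrary nonreduced arrangements, since double lines in $\mathbb P^3$ have unbounded regularity.

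**Gotzmann theorems.** Gotzmann's regularity and persistence theorems [Go] have multigraded versions concerning the Hilbert polynomial [MS, A1, A2]. For points, Ablett [A2, Theorem 1.2] proves the following. If $I$ is generated in degrees $\le d$, where $d\ge s\mathbf 1$, and $H=s$ on $[d,d+\mathbf 1]$, then $H=s$ on $d+\mathbb N^q$. This involves total degrees at least $qs$ and does not describe $H$ outside that orthant. Haiman and Sturmfels [HS] prove that some finite set of degrees controls all ideals with a given Hilbert function.

### New results

**Theorem A.** *Let $r\ge\mathbf 1$ and $s>\max_i n_i$. Consider all nondegenerate finite subschemes $X\subset\mathbb V$ with $\operatorname{length}(X)\le s$ and $\operatorname{rem}(X)\le r$. The smallest domain that is relevant for all of them is*
$$D(r,s)=\big\{a\in[0,r]\ :\ |a^-|+n_i\le s-1\ \text{ for every } i \text{ with } a_i\ge2\big\}.$$
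*Moreover, for each $a\in D(r,s)$ with $a\ge\mathbf 1$, one of these schemes has $\operatorname{rem}(X)=a$ and $\Delta H_X(a)\neq0$.*

Taking $r=\operatorname{rem}(X)$ and $s=\operatorname{length}(X)$ gives a relevant domain inside Maican's box. It is strictly smaller unless some scheme with the same numerical bounds needs the whole box.

The next theorem no longer requires the ideal to come from a scheme.

**Theorem B.** *Let $I\subset S$ be any ideal whose Hilbert function $H$ is nondecreasing and bounded by $s$.*

1. *For every $a\in\mathbb N^q$,*
$$H(a)=\max\{H(c):0\le c\le a,\ |c|\le s-1\}.\tag{1}$$
2. *If $a\ne0$ and $\Delta H(a)\ne0$, then $|a^-|\le s-2$ and $a_i\le H(a_ie_i)-1$ for all $i$.*
3. *If $\operatorname{Tor}^S_k(S/I,K)_b\ne0$, then there is $c\in[0,b]$ with $|b|=|c|+k$ such that $H(d)>|d|$ for all $d\in[0,c]$. In particular $|b|\le s-1+k$, so $I$ is $s$-regular for the standard $\mathbb Z$-grading.*

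Formula (1) uses $\binom{s+q-1}{q}$ values, whereas the box can contain $s^q$. For ten general points in $(\mathbb P^1)^{10}$, these numbers are $92378$ and $10^{10}$.

Part (3) extends the Derksen–Sidman bound to all finite subschemes of $\mathbb V$. It also applies to their initial ideals. Thus, for every monomial order, the reduced Gröbner basis of $I(X)$ has total degree at most $\operatorname{length}(X)$.

**Theorem C (persistence).** *Suppose that $I$ is generated in total degree at most $s+1$, and that $H$ is nondecreasing and bounded by $s$ on $\{a\in\mathbb N^q:|a|\le s+1\}$. Then $H$ is nondecreasing and bounded by $s$ on all of $\mathbb N^q$. Consequently $H$ is given by (1), and $I$ is $s$-regular.*

Unlike Ablett's theorem, Theorem C assumes monotonicity in low degrees. In return it determines $H$ everywhere, from a total degree that is independent of $q$.

**Corollary D.** *Let $h:\mathbb N^q\to\{1,\dots,s\}$ satisfy $h(0)=1$ and formula (1). Then the multigraded Hilbert scheme $\operatorname{Hilb}^h_S$ of [HS] is isomorphic to the scheme of collections of subspaces*
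$$I_a\subset S_a,\qquad \operatorname{codim}I_a=h(a)\qquad(|a|\le s+1),$$
*subject to $S_{e_i}I_a\subset I_{a+e_i}$ for all $i$ and all $|a|\le s$.*

This applies to the Hilbert function of any scheme of length $s$. It also applies to the function $h(a)=\min(s,\dim S_a)$ used in border apolarity [BB].

The optimality in Theorem A is for a class of schemes, and an individual scheme may have a smaller relevant domain. Proposition 4 determines the smallest one when all the projections are embeddings. We do not give such a description for every individual scheme.

## 2. Ranks of products of linear forms

Hilbert functions, Betti numbers and the formation of $I(X)$ are compatible with field extension. In proving the upper bounds and Theorem C, we therefore assume that $K$ is algebraically closed. Put $R=S/I$.

A *product of degree $d$* is a product of $|d|$ linear forms, $d_i$ of which lie in $S_{e_i}$. A *general* product is one whose tuple of factors lies in a suitable dense open set. For $0\le c\le b$, define
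$$\rho_b(c)=\max\{\dim_K PR_c : P\text{ is a product of degree }b-c\}.$$
The maximum is attained by a general product. The function $\rho_b$ is nondecreasing on $[0,b]$, and
$$\rho_b(c)\le H(c),\qquad \rho_b(b)=H(b),\qquad \rho_b(0)=1\ \text{ if }H(b)>0.$$

The *step* $(c,i)$ is the lattice edge from $c$ to $c+e_i$. If $c+e_i\le b$, we call this step *idle at $b$* when $\rho_b(c+e_i)=\rho_b(c)$.

**Lemma 1.** *Suppose that $(c,i)$ is idle at $b$. Then $(c',i)$ is idle at $b'$ whenever $c'\ge c$, $b'\ge b$ and $c'+e_i\le b'$.*

*Proof.* Let $\ell\in S_{e_i}$ and let $P$ be a product of degree $b-c-e_i$. We have $\ell PR_c\subset PR_{c+e_i}$. For general $(\ell,P)$, these spaces have dimensions $\rho_b(c)$ and $\rho_b(c+e_i)$. Hence $(c,i)$ is idle at $b$ if and only if
$$PR_{c+e_i}=\ell PR_c\quad\text{for general }(\ell,P).\tag{2}$$
Multiplying (2) by a further linear form shows that we may increase $b$.

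Now suppose that $c+e_i+e_j\le b$, and write $P=uP'$ with $u\in S_{e_j}$. For a fixed general pair $(\ell,P')$, equality (2) holds for all $u$ in a dense open subset of $S_{e_j}$. This subset spans $S_{e_j}$. Taking the sum of the subspaces in (2) over these $u$ gives
$$P'R_{c+e_i+e_j}=\ell P'R_{c+e_j}.$$
Thus $(c+e_j,i)$ is idle at $b$. The lemma follows by first increasing $b$ to $b'$ and then $c$ to $c'$. ∎

For the ideal of a set of fat points and $c'=c+e_i$, this specializes to a familiar stabilization property; see [SV, §1].

**Lemma 2.** *Suppose that $H$ is nondecreasing on $[c,b]$ and that $\rho_b(c)=H(b)$. Then $H$ is constant on $[c,b]$. Moreover, for general $t_i\in S_{e_i}$, the map $t_i:R_d\to R_{d+e_i}$ is bijective for every step $(d,i)$ in $[c,b]$.*

*Proof.* We have $H(b)=\rho_b(c)\le H(c)$, which proves the first assertion. Some product $P$ therefore gives a bijection $R_c\to R_b$.

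Given a step in the box, order the factors of $P$ so that they follow a path through that step. All spaces along the path have the same dimension, so each factor acts bijectively. Bijectivity is an open condition, and there are finitely many steps. ∎

Suppose that $H(b)>0$. Consider the path from $0$ to $b$ that takes $b_1$ steps in direction $1$, then $b_2$ steps in direction $2$, and so on. Define $\beta(b)\in[0,b]$ by letting $\beta(b)_j$ be the number of steps in the $j$-th leg of this path that are not idle at $b$. Part (a) of the next lemma is a linear analogue of Bondy's theorem on induced subsets [Bo].

**Lemma 3.** *The following hold whenever the values of $\beta$ involved are defined.*

- *(a) $|\beta(b)|\le H(b)-1$ and $\rho_b(\beta(b))=H(b)$.*
- *(b) If $H$ is nondecreasing on $[0,b]$ and $\beta(b)\le b'\le b$, then $H(b')=H(b)$ and $\beta(b')=\beta(b)$.*
- *(c) If $H$ is nondecreasing on $[0,b+e_k]$, then $\beta(b+e_k)=\beta(\beta(b)+e_k)$.*

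*Proof.* Write $\beta=\beta(b)$.

(a) Along the path, $\rho_b$ increases from $1$ to $H(b)$. Hence $|\beta|\le H(b)-1$.

By Lemma 1, the non-idle steps of each leg come first. By Lemma 1 again, a step $(d,j)$ in $[0,b]$ is idle at $b$ whenever $d_l=b_l$ for all $l<j$ and $d_j\ge\beta_j$. It follows that, for $d\in[0,b]$ and $1\le j\le q+1$,
$$\rho_b(d)=\rho_b(b_1,\dots,b_{j-1},d_j,\dots,d_q)\quad\text{if } d_l\ge\beta_l\text{ for all }l<j.\tag{3}$$
Indeed, start from the point on the right and lower its coordinates $j-1,j-2,\dots,1$ in that order. Only idle steps are used. Taking $j=q+1$ and $d=\beta$ completes the proof of (a).

(b) By (a) and Lemma 2, we have $H(b')=H(b)$, and a general product gives a bijection $R_{b'}\to R_b$. Thus $\rho_{b'}=\rho_b$ on $[0,b']$. By (3), the values of $\rho_{b'}$ on the $j$-th leg for $b'$ equal the values of $\rho_b$ on the first $b'_j$ steps of the $j$-th leg for $b$. Since $b'_j\ge\beta_j$, exactly $\beta_j$ of these steps are non-idle.

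(c) Put $b''=b+e_k$. We claim that $\beta(b'')\le\beta+e_k$. In a coordinate $j$ with $\beta_j=b_j$, this is clear. If $\beta_j<b_j$, the step in direction $j$ from $(b_1,\dots,b_{j-1},\beta_j,0,\dots,0)$ is idle at $b$. By Lemma 1, the step in direction $j$ from $(b''_1,\dots,b''_{j-1},\beta_j,0,\dots,0)$ is idle at $b''$. Hence $\beta(b'')_j\le\beta_j$.

Thus $\beta(b'')\le\beta+e_k\le b''$, and (b) applies. ∎

## 3. Bounds for the Hilbert function

For $a\in\mathbb N^q$, let $\sigma=\{i:a_i>0\}$ be its support and put $c=a^-$. Then
$$\Delta H(a)=\sum_{J\subseteq\sigma}(-1)^{|\sigma\setminus J|}H(c+e_J).\tag{4}$$

**Proof of Theorem B(1).** By Lemma 3, $H(a)=H(\beta(a))$ and $|\beta(a)|\le s-1$. Since $H$ is nondecreasing, (1) follows. ∎

**Proof of Theorem B(2).** Suppose that $a\ne0$ and $\Delta H(a)\ne0$. We claim that
$$(c,i)\text{ is not idle at }c+e_i\quad\text{for every }i\in\sigma.\tag{5}$$
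Suppose that this fails for some $i$. For $J\subseteq\sigma\setminus\{i\}$, Lemma 1 gives
$$H(c+e_J+e_i)=\rho_{c+e_J+e_i}(c+e_J)\le H(c+e_J).$$
By monotonicity, equality holds. The terms of (4) then cancel in pairs, a contradiction. This proves (5).

Every step in $[0,c]$ has its direction in $\sigma$. By (5) and Lemma 1, none of these steps is idle at $c$. Hence $H(c)\ge|c|+1$. Since (4) is nonzero, $H$ is not constant on $[c,a]$. Therefore $s\ge H(a)\ge|c|+2$.

Similarly, no step in $[0,a_ie_i]$ is idle at $a_ie_i$, so $H(a_ie_i)\ge a_i+1$. ∎

**Proof that $D(r,s)$ is relevant.** Let $X$ be as in Theorem A and put $I=I(X)$. A general form of degree $e_i$ vanishes at no point of $X$, so it is a nonzerodivisor on $R$. Thus $\rho_b(d)=H(d)$ for all $d\le b$.

Suppose that $\Delta H(a)\ne0$ and $a\ne0$. By (5) and Lemma 1,
$$H(d+e_i)>H(d)\qquad\text{for all } d\in[0,c]\text{ and } i\in\sigma.\tag{6}$$
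Taking $d=c_ie_i$ gives $H_{Z_i}(a_i)>H_{Z_i}(a_i-1)$. Hence $a\le\operatorname{rem}(X)\le r$.

If $a_i\ge2$, then $e_i\le c$. Follow a monotone path from $e_i$ to $c$ and then to $c+e_i$. It has $|c|$ steps, and $H$ increases strictly at each of them by (6). Since $H(e_i)=n_i+1$, we obtain $s\ge n_i+1+|c|$. Thus $a\in D(r,s)$. ∎

**Remark.** If $X$ has length $s$, the $\mathbb Z$-graded Hilbert series of $S/I(X)$ is $(1-z)^{-q}\sum_a\Delta H_X(a)z^{|a|}$. By Theorem B(2), its numerator has degree at most $s+q-2$. The $\mathbb Z$-graded Hilbert function therefore agrees with its polynomial from degree $s-1$ on. The bound $|\operatorname{rem}(X)|$ of [Ma, Corollary 4.7] can be as large as $q(s-1)$.

## 4. Optimality

In this section $K$ is arbitrary. Let $A$ be a finite-dimensional commutative $K$-algebra. For each $i$, choose $n_i+1$ elements of $A$, the first equal to $1$, and let $V_i$ be their span. These elements define a morphism $\operatorname{Spec}A\to\mathbb V$. Its scheme-theoretic image $X$ has length at most $\dim A$, and
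$$H_X(b)=\dim V^b,\qquad\text{where } V^b=V_1^{b_1}\cdots V_q^{b_q}.$$

**End of the proof of Theorem A.** The set $D(r,s)$ is closed under decreasing coordinates, so it is a domain. Replacing the zero coordinates of one of its elements by $1$ gives another of its elements. It therefore suffices to prove the last assertion of the theorem.

Let $a\in D(r,s)$ with $a\ge\mathbf 1$. Put
$$c=a-\mathbf 1,\qquad T=\{i:c_i>0\},\qquad m=s-|c|-2.$$
Then $m\ge0$, and $m\ge n_i-1$ for $i\in T$. Let $A=K\oplus\mathfrak m$ be the local algebra of dimension $s$ in which $\mathfrak m$ has the basis
$$y_i^k\ \ (i\in T,\ 1\le k\le c_i),\qquad z,\qquad w_1,\dots,w_m,$$
with the relations
$$y_i^{c_i+1}=z,\qquad y_iy_j=0\ \ (i\ne j),\qquad z\mathfrak m=w_l\mathfrak m=0.$$
Choose a chain of ideals $Kz=\mathfrak a_1\subset\dots\subset\mathfrak a_{s-1}=\mathfrak m$ with $\dim\mathfrak a_l=l$. Set
$$V_i=\begin{cases}\langle1,y_i,w_1,\dots,w_{n_i-1}\rangle&\text{if } i\in T,\\ K\oplus\mathfrak a_{n_i}&\text{if } i\notin T.\end{cases}$$

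Since $\dim V_i=n_i+1$, the resulting scheme $X$ is nondegenerate. For $i\in T$, the powers of $V_i$ stabilize exactly at the exponent $c_i+1$. For $i\notin T$, the space $V_i$ is a subalgebra different from $K$. Hence $\operatorname{rem}(X)=a$.

The space $W=V^c$ is spanned by $1$, the $y_i^k$ with $k\le c_i$, and some of the $w_l$. In particular $z\notin W$. Put $l_i=1$ for $i\in T$ and $l_i=n_i$ otherwise. Then $V_iW=W+\mathfrak a_{l_i}$ for every $i$. Since the $\mathfrak a_l$ are ideals,
$$V^{c+e_J}=W+\mathfrak a_{\max\{l_i\,:\,i\in J\}}\qquad(J\ne\emptyset).$$

Choose $j$ with $l_j$ minimal. In (4), the terms for $J$ and $J\cup\{j\}$ cancel for every nonempty $J$ not containing $j$. What remains is
$$\Delta H_X(a)=(-1)^{q-1}\dim\big((W+\mathfrak a_{l_j})/W\big),$$
which is nonzero because $z\notin W$. ∎

**Proposition 4.** *Let $X$ have length $s\ge2$, and suppose that each projection $X\to\mathbb P^{n_i}$ is a closed embedding. Then the smallest relevant domain for $H_X$ is $\{a\in\mathbb N^q:H_X(a^-)<s\}$.*

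*Proof.* If $H_X(a^-)=s$, then $a\neq0$ and $H_X$ is constant on $[a^-,a]$. Hence $\Delta H_X(a)=0$.

Conversely, suppose that $H_X(a^-)<s$. The set $\{c\in\mathbb N^q:H_X(c)<s\}$ is finite, because $H_X(r_ie_i)=s$ for all $i$. Choose a maximal element $c\ge a^-$ of this set. Then $a\le c+\mathbf 1$, and (4) gives $\Delta H_X(c+\mathbf 1)=(-1)^q(H_X(c)-s)\ne0$. So every relevant domain contains $a$. ∎

**Example 5 (sharpness of Theorem B(2)).** A scheme of length $s\ge2$ on the diagonal $\mathbb P^1\subset(\mathbb P^1)^q$ has $H_X(a)=\min(|a|+1,s)$. By Proposition 4, its smallest relevant domain is exactly $\{a:|a^-|\le s-2\}$. For fixed $q$ and $s\to\infty$, this domain has asymptotically $s^q/q!$ elements. Maican's box has $s^q$.

**Example 6 (sharpness of Theorem B(1) and B(3)).** Given $c\ne0$, put
$$A=K[y_1,\dots,y_q]/\big(y_i^{c_i+1},\ y_iy_j\ (i\ne j)\big),\qquad A'=A\Big/\Big(\sum_{c_i>0}y_i^{c_i}\Big),$$
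and take $V_i=\langle1,y_i\rangle$. We obtain schemes $X\supset X'$ of lengths $|c|+1$ and $|c|$. The difference $H_X(b)-H_{X'}(b)$ is $1$ if $b\ge c$, and $0$ otherwise.

Consequently, a domain whose values determine the Hilbert function among schemes of length at most $s$ must contain every $c$ with $|c|\le s-1$. Also, $I(X')$ has a minimal generator of degree $c$. So every degree $c$ with $|c|=s$ is a generator degree for some scheme of length $s$.

**Example 7 (sharpness of Theorem C).** Let $s\ge2$ and $q=s+1$. Let $x_i,y_i$ be the coordinates on the $i$-th factor of $(\mathbb P^1)^q$, with indices taken modulo $q$. The ideal
$$I=(x_1,\dots,x_q)^2+\Big(x_i\prod_{j\ne i,\,i+1}y_j\ :\ 1\le i\le q\Big)$$
is generated in total degree at most $s$.

Suppose that $a$ has $p$ nonzero coordinates. Counting monomials gives $H(a)=\min(p+1,s)$ if $p\le s$, and $H(a)=1$ if $p=s+1$. Thus $H$ is nondecreasing and bounded by $s$ up to total degree $s$, but it is not nondecreasing up to total degree $s+1$. So $s+1$ cannot be replaced by $s$ in Theorem C.

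## 5. Syzygies: proof of Theorem B(3)

Fix $k$ and $b$ with $\operatorname{Tor}^S_k(R,K)_b\ne0$. Write $R_{\ge c}=\bigoplus_{d\ge c}R_d$. For $c\in[0,b]$ and $J\subseteq\{1,\dots,q\}$, define the $S$-module
$$M(c,J)=R_{\ge c}\Big/\sum_{i\notin J}R_{\ge c+e_i}.$$
Its component of degree $d$ is $R_d$ if $d\ge c$ and $d_i=c_i$ for all $i\notin J$. Its other components vanish. For $i\in J$ with $c_i<b_i$, there is an exact sequence
$$0\to M(c+e_i,J)\to M(c,J)\to M(c,J\setminus\{i\})\to0.\tag{7}$$
Let $\tau=\tau(c,J)$ be the vector with $\tau_i=b_i$ for $i\in J$ and $\tau_i=c_i$ for $i\notin J$.

**Step 1: choosing a pair $(c,J)$.** We start with $c=0$ and $J=\{1,\dots,q\}$, and we modify the pair while preserving the condition
$$\operatorname{Tor}^S_k(M(c,J),K)_b\ne0.\tag{8}$$

Suppose that $\rho_\tau(c)<H(\tau)$. Then some step $(c,i)$ with $c_i<\tau_i$ is not idle at $\tau$. Otherwise Lemma 1 would make all steps in $[c,\tau]$ idle at $\tau$. Such an $i$ lies in $J$. By (7), one of the pairs $(c+e_i,J)$ and $(c,J\setminus\{i\})$ satisfies (8), and we pass to that pair.

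Each move decreases $|b-c|+|J|$, so the process stops. From now on, $(c,J)$ is the final pair and $\tau=\tau(c,J)$. It satisfies (8) and $\rho_\tau(c)=H(\tau)$.

**Step 2: $H(d)>|d|$ for all $d\in[0,c]$.** The moves that increased the first entry of the pair form a monotone path from $0$ to $c$. The vector $\tau$ never increased during the process. Hence each step of this path is non-idle at some vector that is $\ge c$.

Fix $d\in[0,c]$ and apply the map $x\mapsto\min(x,d)$ to the path. A step $(x,i)$ with $x_i<d_i$ becomes the step $(\min(x,d),i)$, and the other steps are contracted. We obtain a path from $0$ to $d$. By Lemma 1, none of its $|d|$ steps is idle at $d$. Thus $H(d)\ge|d|+1$.

**Step 3: $|b|=|c|+k$.** Put $M=M(c,J)$. Choose $t_i$ for $i\in J$ by applying Lemma 2 to $[c,\tau]$. For a sequence $\mathbf y$ of multihomogeneous linear forms, consider the following property of the Koszul homology:
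$$\mathrm H_p(\mathbf y;M)_d=0\quad\text{whenever } d\le b\text{ and }|d|\ne|c|+p.\tag{9}$$

We first verify (9) for $\mathbf y=(t_i)_{i\in J}$. In degree $d\le b$, the terms of the Koszul complex are sums of the spaces $M_{d-e_L}$ with $L\subseteq J$. They all vanish unless $d\in[c,\tau]$. If $d=c$, only the term in homological degree zero is present.

For any other $d\in[c,\tau]$, choose $i\in J$ with $d_i>c_i$. For each $L\subseteq J\setminus\{i\}$, the map
$$t_i:M_{d-e_L-e_i}\to M_{d-e_L}$$
is bijective, because either both degrees lie in $[c,\tau]$ or both spaces are zero. The complex in degree $d$ is thus the cone of an isomorphism, and it is exact.

Property (9) is preserved when a form $y$ of degree $e_j$ is appended to $\mathbf y$. This follows from the exact sequence
$$\mathrm H_p(\mathbf y;M)_d\to \mathrm H_p(\mathbf y,y;M)_d\to \mathrm H_{p-1}(\mathbf y;M)_{d-e_j}.$$
Extend $(t_i)_{i\in J}$ to a multihomogeneous basis of the linear forms of $S$. The Koszul homology on this basis is $\operatorname{Tor}^S(M,K)$. Now (8) and (9) give $|b|=|c|+k$.

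Finally, Step 2 gives $|c|\le H(c)-1\le s-1$. ∎

## 6. Persistence

### Proof of Theorem C

We use induction on the total degree. Let $|a|\ge s+2$, and assume that $H$ is nondecreasing and bounded by $s$ in total degrees less than $|a|$. Lemmas 2 and 3 are then available in all these degrees. Let $\sigma$ be the support of $a$. We must prove that
$$H(a-e_i)\le H(a)\le s\qquad(i\in\sigma).$$
We will find a degree $c$ with $|c|\le s-1$ and $H(a-e_i)\le H(c)$ for all $i\in\sigma$, and then show that $H(a)=H(c)$.

**Step 1: the degree $c$.** For $i\in\sigma$, put $c^i=\beta(a-e_i)$, so that $|c^i|\le s-1$. We claim that
$$c=\beta(c^i+e_i)$$
does not depend on $i$.

Let $i\ne j$ be in $\sigma$, and put $d=\beta(a-e_i-e_j)$. Lemma 3(c) gives $c^i=\beta(d+e_j)$. Since $|d+e_i+e_j|\le s+1<|a|$, we may apply Lemma 3(c) again, and we get
$$\beta(c^i+e_i)=\beta(d+e_i+e_j).$$
The right side is symmetric in $i$ and $j$, which proves the claim.

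We have $c\le c^i+e_i\le a$ and $|c|\le s-1$. By Lemma 3(b),
$$H(a-e_i)=H(c^i)\le H(c^i+e_i)=H(c)\le s.\tag{10}$$

**Step 2: $H(a)\le H(c)$.** Put $J=\{i:c_i<a_i\}\subseteq\sigma$. We claim that $c\le c^i$ for $i\in J$. If the $i$-th coordinate of $c^i$ is $a_i-1$, this follows from $c\le c^i+e_i$ and $c_i<a_i$. Otherwise $c^i+e_i\le a-e_i$, and Lemma 3(b) gives $c=c^i$.

So, for $i\in J$, the step $(c,i)$ lies in the box $[c,c^i+e_i]$. By Lemma 2, there is $t_i\in S_{e_i}$ such that $t_i:R_c\to R_{c+e_i}$ is bijective. Multiplying by $S_{b-c}$ shows that $t_iR_b=R_{b+e_i}$ for every $b\ge c$.

Write $t^d=\prod_{i\in J}t_i^{d_i}$. Using monotonicity below $a$, we conclude that
$$t^{b-c}:R_c\to R_b\ \text{ is surjective for } b\in[c,a],\text{ and bijective if also } b\ne a.\tag{11}$$
In particular, $H(a)\le H(c)$.

**Step 3: a surjection $\varphi:S_a\to R_c$.** We use commuting multiplication operators, as in the theory of border bases [Mo]. For $i\in J$ and $x\in S_{e_i}$, define $\theta_x\in\operatorname{End}(R_c)$ by $t_i\theta_x(v)=xv$.

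Suppose that $x\in S_{e_i}$, $y\in S_{e_j}$ and $c+e_i+e_j\le a$. Then
$$t_it_j\theta_x\theta_y(v)=xyv=t_it_j\theta_y\theta_x(v).$$
Since $|c+e_i+e_j|<|a|$, property (11) shows that $\theta_x$ and $\theta_y$ commute.

We can therefore define $\theta_u$ for every form $u$ of degree $d\le a-c$. It is linear in $u$, it is multiplicative within this range of degrees, and it satisfies $t^d\theta_u(v)=uv$.

We claim that there is a linear map $\varphi:S_a\to R_c$ with
$$\varphi(uf)=\theta_u(\bar f)\qquad(u\in S_{a-c},\ f\in S_c),$$
where the bar denotes the class in $R$. It suffices to check this on monomials. Any two such factorizations of a monomial are connected by exchanges of a variable of $u$ with a variable of $f$ of the same degree. These exchanges do not affect the value, because
$$\theta_x(\overline{yg})=\theta_y(\overline{xg})\qquad(i\in J,\ x,y\in S_{e_i},\ g\in S_{c-e_i}).$$
This proves the claim. The map $\varphi$ is surjective, since $\varphi(t^{a-c}f)=\bar f$.

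Moreover,
$$\varphi(S_{a-b}I_b)=0\qquad\text{for } b\in[c,a],\ b\ne a.\tag{12}$$
To see this, write $g\in I_b$ as $\sum_lu_lf_l$ with $u_l\in S_{b-c}$ and $f_l\in S_c$. Put $v=\sum_l\theta_{u_l}(\bar f_l)$. Then $t^{b-c}v=\bar g=0$, so $v=0$ by (11). Hence $\varphi(ug)=\theta_u(v)=0$ for all $u\in S_{a-b}$.

**Step 4: $\varphi(I_a)=0$.** The ideal $I$ has no minimal generator of degree $a$, so $I_a=\sum_{i\in\sigma}S_{e_i}I_{a-e_i}$. Fix $i\in\sigma$. Let
$$E=\{d\in[c^i,a-e_i]:|d-c^i|\le1\},$$
and let $I'\subset I$ be the ideal generated by the $I_d$ with $d\in E$. The rings $S/I'$ and $R$ agree in the degrees in $E$.

Apply Lemma 2 to the box $[c^i,a-e_i]$. Whenever $c^i+e_j\le a-e_i$, a general form of degree $e_j$ maps $(S/I')_{c^i}$ onto $(S/I')_{c^i+e_j}$. As in Step 2, this surjectivity persists in all larger degrees. Therefore
$$\dim(S/I')_{a-e_i}\le H(c^i)=H(a-e_i),$$
and so $I'_{a-e_i}=I_{a-e_i}$. It follows that
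$$S_{e_i}I_{a-e_i}\subset\sum_{d\in E}S_{a-d-e_i}\,I_{d+e_i}.$$
For $d\in E$, we have $c\le d+e_i\le a$ and $|d+e_i|\le s+1<|a|$. By (12), $\varphi$ vanishes on the right side.

Thus $\varphi$ induces a surjection $R_a\to R_c$. With Step 2, this gives $H(a)=H(c)$, and (10) completes the induction. The remaining assertions follow from Theorem B. ∎

### Proof of Corollary D

We use the standard lifting of syzygies; compare [HS, §3]. Let $B$ be a $K$-algebra. Take a collection $I_a\subset B\otimes S_a$ for $|a|\le s+1$ that satisfies the stated inclusions and has locally free quotients of ranks $h(a)$. Let $I$ be the ideal it generates, and put $R=(B\otimes S)/I$. The components of $I$ in these degrees are the given ones.

We claim that every $R_a$ is locally free of rank $h(a)$. Each $R_a$ is finitely presented, so we may assume that $B$ is local, with residue field $\kappa$. Formula (1) implies that $h$ is nondecreasing. By Theorems C and B, the ring $R\otimes_B\kappa$ has Hilbert function $h$, and its ideal has minimal first syzygies of total degree at most $s+1$.

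Choose a finite graded free module $F$, generated in total degree at most $s+1$, and a map $F\to B\otimes S$ with image $I$. Let $Z$ be its kernel, and let $\bar Z$ be the kernel of its reduction over $\kappa$. Then $\bar Z$ is generated in total degree at most $s+1$. For $|a|\le s+1$, the exact sequence
$$0\to Z_a\to F_a\to B\otimes S_a\to R_a\to0$$
splits, so $Z_a\to\bar Z_a$ is surjective. Hence $Z\to\bar Z$ is surjective in every degree. This says that $\operatorname{Tor}_1^B(R_a,\kappa)=0$ for all $a$. Thus $R_a$ is free of rank $h(a)$, as claimed.

Any family of ideals with Hilbert function $h$ that extends the given collection contains $I$. It equals $I$, because a surjection between locally free modules of the same finite rank is an isomorphism. Restriction to total degree at most $s+1$ is therefore an isomorphism of functors. ∎
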